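\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\tr}{\mathrm{tr}}

\title[Finite rank Freed-Moore $K$-theory]
{Finite rank formulations of Freed-Moore $K$-theory for arbitrary twists}
\author{Claude}
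\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Gomi proved that the Freed-Moore $K$-theory of a finite group action is described by Karoubi triples of finite rank, provided that the twist is an extension of the quotient groupoid. We extend this description to all twists, including those of infinite order. For a finite group acting on a compact polyhedron $X$ of any dimension, every class is represented by a finite rank triple on an open subset of $X \times \C$, and all relations appear on $X \times \C^2$. For a compact Lie group and a compact Hausdorff space, the Karoubi and Fredholm formulations of finite rank both recover the $K$-theory once $\C$ is replaced by arbitrary representations. Examples show that the factor $\C$ is needed, that trivial representations do not suffice for $SU(3)$, and that the result does not extend to all local quotient groupoids.
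\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Finite rank formulations}

The $K$-theory of Freed and Moore \cite{FM} is attached to an action of a compact Lie group $G$ on a compact Hausdorff space $X$, a datum $\phi$ which specifies the anti-linear symmetries, a graded twist $(\tau, c)$ and a degree $n$. We put $\sigma = (\tau, c) + n$ and denote the group by $K^\sigma(X)$. Gomi \cite{G2} described it in two ways on infinite-dimensional bundles, by Fredholm families and by Karoubi's gradations. Each description has a finite rank counterpart, mapping to $K^\sigma(X)$ by homomorphisms $\imath$ and $\jmath$ respectively. The following is known about finite-dimensional descriptions.
\begin{itemize}
\item
The map $\jmath$ is bijective if $G$ is finite and the twist is a twisted extension of $X//G$ \cite[Theorem 4.20]{G2}. If moreover $c$ is trivial and $n = 0$, then $\imath$ is bijective, but it is not so in general \cite[\S\S 3.5]{G2}.

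\item
More generally, finite rank twisted bundles describe the $K$-theory when there are enough of them \cite{DK,TXL,Ku}. This forces the twist to have finite order, since the determinant of a twisted bundle of rank $r$ trivializes $r\tau$.

\item
For twists of infinite order on non-equivariant complex $K$-theory there are two substitutes. Furuta's vectorial bundles, used in \cite{G1}, are glued from local bundles of different ranks. The geometric cycles for twisted $K$-homology in \cite{W,BCW} (see also \cite{Kh}) use honest bundles on auxiliary manifolds mapping to $X$.
\end{itemize}

\subsection{The purposes of this paper}

Our aim is to extend Gomi's theorem to all twists and all compact Lie groups, keeping honest bundles of finite rank. For an equivariant complex vector bundle $V \to X$, anti-linear as prescribed by $\phi$, we consider Karoubi triples $(E, \eta_0, \eta_1)$ of finite rank on \textit{open subsets} of $V$, with $\eta_0 = \eta_1$ outside a compact set. Modulo direct sum and homotopy they form a group $\K^\sigma(X; V)_{\fin}$. Extension by zero and the Thom isomorphism give
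$$
\jmath : \ \K^\sigma(X; V)_{\fin} \longrightarrow K^\sigma(X).
$$

\subsubsection{Finite groups}

Let $G$ be finite and $X$ a compact $G$-polyhedron. We prove that, for every twist and degree, $\jmath$ is already surjective for $V = X \times \C$, and induces an isomorphism (Theorem \ref{thm:main} (b))
$$
\mathrm{Im}\big( \K^\sigma(X; \C)_{\fin} \to \K^\sigma(X; \C^2)_{\fin} \big)
\cong K^\sigma(X).
$$
Thus one Bott stabilization represents every class, whatever the dimension of $X$. To our knowledge, no bound independent of the dimension was known even for the trivial group. The number one is optimal: $\jmath$ is not surjective for $V = 0$ on a certain $4$-dimensional polyhedron (Proposition \ref{prop:zero}).

\subsubsection{Compact Lie groups}

For any compact Lie group and any compact Hausdorff space, we let $V$ vary and obtain a group $\K^\sigma(X)_{\st}$. Finite rank Fredholm families give a similar group $K^\sigma(X)_{\st}$. We prove that there are isomorphisms (Theorem \ref{thm:main} (a) and Theorem \ref{thm:fredholm})
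$$
K^\sigma(X)_{\st} \underset{\cong}{\overset{\imath}{\longrightarrow}} K^\sigma(X)
\underset{\cong}{\overset{\jmath}{\longleftarrow}} \K^\sigma(X)_{\st},
$$
with no condition on $\phi$, $\tau$, $c$ or $n$. Non-trivial representations are really needed here (Proposition \ref{prop:SU3}). One might hope for the same statement on every local quotient groupoid with compact orbit space, but this is false (Proposition \ref{prop:groupoid}).

Two questions are left open. We do not know whether, for finite $G$, the second copy of $\C$ is needed for the relations. We also do not know whether one fixed representation suffices for each group of positive dimension.

\subsection{Outline of the paper}

In \S\ref{sec:triple} we define the groups. The use of open subsets of vector bundles as cycles is close to \cite{EM}.

In \S\ref{sec:transfer} we show that, for an ungraded twist, every class is a fixed point transfer, in the sense of Dold \cite{Do}, of a twisted line bundle. This is a twisted form of the theorem of Segal and Becker \cite{Se2,Be}. For the untwisted Real equivariant form, see Schwede \cite{Sch} and the references there. The idea of using eigenlines comes from the stable splitting of unitary groups (see Crabb \cite{Cr}), and the reduction to finite dimensions is that of Leray-Schauder theory.

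In \S\ref{sec:compression} we reduce $V$ to $\C$ for finite groups. The obstruction is a section of a bundle of joins, as in Ganea's construction \cite{Ga}. These joins are rational spaces, and a weight argument reduces the obstruction to a linear one, which vanishes by \S\ref{sec:transfer}.

The main theorems are deduced in \S\ref{sec:main}, and \S\ref{sec:examples} contains the counterexamples.

\medskip

In \S\S\ref{sec:triple}--\ref{sec:main}, a \textit{space over $X$} is a locally compact Hausdorff $G$-space with an equivariant map to $X$. Twists and bundles are pulled back from $X$ without change of notation, and $Y \times V$ stands for the pull-back of $V$ to $Y$. Subsets are invariant, and maps and sections are equivariant.

\section{Triple with compact support}
\label{sec:triple}

This section recalls the facts about $K$-theory that we use, and introduces the finite rank groups.

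\subsection{$K$-theory with compact support}

Let a compact Lie group $G$ act on a compact Hausdorff space $X$. We take any $\phi \in \Phi(X//G)$ and any $\phi$-twist $(\tau, c)$ in the sense of \cite[\S 2]{G2}, and any degree $n$. Passing to the covering of $X$ classified by $(\phi, c)$, with its action of $G \times \Z_2 \times \Z_2$, changes $X//G$ by a local equivalence. Hence we assume that $\phi$ and $c$ are homomorphisms $G \to \Z_2$.

A \textit{Real bundle} is an ungraded $\phi$-twisted bundle of finite rank, that is, a Hermitian $G$-bundle on which $g$ acts anti-linearly exactly when $\phi(g) = -1$. On a compact space it embeds into the product bundle of a Real representation \cite{Se1}. The simplest Real representation is $\C = \R \oplus i\R$.

A \textit{$\sigma$-bundle} is a $(\phi, \tau, c)$-twisted Hilbert bundle with the Clifford action that accounts for the degree $n$. We write $\epsilon$, $\gamma_i$ and $\rho(g)$ for its grading, Clifford generators and twisted action. An endomorphism $A$ is \textit{admissible} if
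$$
A^* = A, \qquad A\gamma_i = -\gamma_i A, \qquad A\rho(g) = c(g)\rho(g)A.
$$
A \textit{Fredholm family} is an odd admissible $A$ such that $A^2 - 1$ is compact and norm continuous. Its support is the set where it is not invertible. A \textit{gradation} is an admissible involution $\eta$ such that $\eta - \epsilon$ is compact and norm continuous. Its support is the closure of $\{\eta \neq \epsilon\}$. We normalize Fredholm operators by functional calculus whenever needed.

For a space $Y$ over $X$, let $K^\sigma(Y)$ be the group of homotopy classes of compactly supported Fredholm families on a locally universal $\sigma$-bundle. This is the self-adjoint convention of \cite[Remark 4.12]{G2}. The skew-adjoint one differs by a relabelling of twists and degrees.

A section $s$ of a Real bundle $W$ defines the family $\lambda(W, s)$, given by $s\wedge{} + (s\wedge{})^*$ on $\Lambda W$. It is supported on the zero set of $s$, and is multiplicative in $(W, s)$. The tautological section gives the Thom class $\beta_W$.

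We use the following standard facts. For (K1)--(K3), see \cite[Theorems 3.11, 3.19 and 4.11]{G2}. With compact supports and on general spaces, they are the corresponding facts on the $K$-theory of real $C^*$-algebras of sections \cite{Kas,Ku}.
\begin{itemize}
\item[(K1)]
$K^\sigma$ is homotopy invariant and contravariant for proper maps. It has period $8$ in $n$, and period $2$ if $\phi$ is trivial. An open inclusion $j : U \to Y$ induces an extension by zero $j_*$, which is compatible with pull-backs and products, and lies in a long exact sequence with $K^\sigma(Y \setminus U)$.

\item[(K2)]
For a Real bundle $W$, the map $a \mapsto a\beta_W$ is an isomorphism $K^\sigma(Y) \cong K^\sigma(Y \times W)$. For a real representation $R$, the product with a Thom class is an isomorphism $K^\sigma(Y) \cong K^{\sigma + \sigma_R}(Y \times R)$. Here $\sigma_R$ comes from $\pt//G$, and has grading $\det R$ and degree $\dim R$.

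\item[(K3)]
$K^\sigma(Y)$ is also the group of homotopy classes of compactly supported gradations. A Fredholm family with $\lVert A \rVert \le 1$, and with $A^2 = 1$ outside a compact set, corresponds to $\vartheta(A) = -\epsilon\cos\pi A - \sin\pi A$.

\item[(K4)]
Let $c$ be trivial and $n = 0$, and let $\E$ be an ungraded locally universal twisted bundle. Every class in $K^\tau(Y \times (0, 1))$ is the index class $[1 - sw]$, where $s \in (0, 1)$, and $w$ is a compactly supported norm continuous family of compact operators on $\E$ with $1 - w$ invertible.
\end{itemize}
Here (K4) is the isomorphism $K_1(\mathcal{A}) \cong K_0(S\mathcal{A})$ for the real $C^*$-algebra $\mathcal{A}$ of equivariant families of compact operators on $\E$ vanishing at infinity.

\subsection{The finite rank groups}

A \textit{triple} $\xi = (E, \eta_0, \eta_1)$ on a space $U$ over $X$ consists of a $\sigma$-bundle $E$ of finite, locally constant rank with grading $\eta_1$, and a gradation $\eta_0$ with compact support. By (K3) it has a class $[\xi] \in K^\sigma(U)$.

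\begin{dfn} \label{dfn:fin}
For a Real bundle $V$ on $X$, let $\K^\sigma(X; V)_{\fin}$ be the abelian group generated by the isomorphism classes of triples on open subsets of $V$, with the following relations.
\begin{itemize}
\item[(R1)]
$\xi \oplus \xi' = \xi + \xi'$ for triples on the same open set.

\item[(R2)]
$\xi_0 = \xi_1$ if they are the two ends of a triple on an open subset of $V \times [0, 1]$.
\end{itemize}
We define $\jmath : \K^\sigma(X; V)_{\fin} \to K^\sigma(X)$ by $\jmath(\xi)\beta_V = j_*[\xi]$.
\end{dfn}

A triple on $U$ equals its restriction to any open $U' \subset U$ containing the support, by (R2) for $U \times [0, 1) \cup U' \times [0, 1]$. In particular, a triple with $\eta_0 = \eta_1$ is zero.

For a Real bundle $W$, write $\beta_W = [q_0] - [q_1]$, where $q_0(w)$ and $q_1$ are projections on $\Lambda W$ which agree for $\lvert w \rvert \ge 1$, and $q_1$ does not depend on $w \in W$. We define a triple on $U \times W$ by
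$$
\xi\beta_W = \big( E \otimes \Lambda W, \
\eta_0 \otimes q_0 + \eta_1 \otimes (1 - q_0), \
\eta_0 \otimes q_1 + \eta_1 \otimes (1 - q_1) \big).
$$
Its class is $[\xi]\beta_W$. Indeed, $K^\sigma(U \times W)$ injects into the group of the fiberwise one-point compactification. There we can compare both gradations with $\eta_1 \otimes 1$, and we get $[\xi][q_0] - [\xi][q_1]$.

\begin{dfn} \label{dfn:st}
Let $\K^\sigma(X)_{\st}$ be the abelian group generated by the isomorphism classes of pairs $(V, \xi)$ as above, with the relations (R1), (R2) and
\begin{itemize}
\item[(R3)]
$(V, \xi) = (V \oplus W, \xi\beta_W)$.
\end{itemize}
\end{dfn}

The maps $\jmath$ combine to give $\jmath : \K^\sigma(X)_{\st} \to K^\sigma(X)$.

\subsection{Good space}

We call a space over $X$ \textit{good} if it carries a $\sigma$-bundle of finite rank which is nowhere zero. This property does not change if we alter $n$ or add a twist coming from $\pt//G$, since we can tensor with a finite-dimensional twisted representation. Every triple can be restricted to a good set, namely $\{E \neq 0\}$.

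Every orbit in $X$ has a good compact neighborhood. To see this, take a non-zero finite rank projection in a fiber of a locally universal bundle, commuting with $\epsilon$, $\gamma_i$ and the isotropy group. Extend it to an equivariant self-adjoint family of compact operators commuting with $\epsilon$ and $\gamma_i$, and take the spectral subspace for $(1/2, \infty)$.

The next lemma is the approximation argument of \cite[\S\S 4.3]{G2} in our setting.

\begin{lem} \label{lem:good}
Let $U$ be a good space.
\begin{itemize}
\item[(a)]
A locally universal bundle on $U$ has finite rank projections, commuting with all the structure, which converge strongly to $1$.

\item[(b)]
Every element of $K^\sigma(U)$ is the class of a triple on $U$.

\item[(c)]
Suppose that $U$ is open in $V$. If two triples on open subsets of $U$ have the same class in $K^\sigma(U)$, then they are equal in $\K^\sigma(X; V)_{\fin}$.
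\end{itemize}
\end{lem}

\begin{proof}
Take a nowhere zero $\sigma$-bundle of finite rank, and let $E'$ be its direct sum with the oppositely graded copy. For any $\sigma$-bundle $E$, the even Clifford linear maps $E' \to E$ form a $\phi$-twisted Hilbert bundle $\mathcal{H}$, and the evaluation $E' \otimes \mathcal{H} \to E$ is surjective. The bundle $\mathcal{H}$ embeds into the product bundle with fiber $\mathcal{U} = L^2(G) \otimes \ell^2$. Hence $E' \otimes \mathcal{U}$ is locally universal. Exhaust $\mathcal{U}$ by finite-dimensional Real representations $W_m$. The projections $P_m$ onto $E_m = E' \otimes W_m$ prove (a).

For a compactly supported gradation $\eta$, the operators $\epsilon + P_m(\eta - \epsilon)P_m$ converge to $\eta$ uniformly. Taking the sign of the linear path, we deform $\eta$ to a gradation which differs from $\epsilon$ only on $E_m$. This proves (b). The same deformation applies to homotopies, and fixes their ends if these already have this form. So (c) holds for triples of the form $(E_m, \eta, \epsilon)$ on $U$.

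Any other triple $(E, \eta_0, \eta_1)$ is equal to one of these. Indeed, after shrinking its domain to a relatively compact subset, we can embed $(E, \eta_1)$ into some $E_m$. We add the orthogonal complement with two equal gradations, and extend the result to $U$ by $\epsilon$.
\end{proof}

\section{Transfer of twisted line bundle}
\label{sec:transfer}

In this section we show that, after a stabilization, every class comes from a good open set. Until \S\S\ref{subsec:general}, we let $c$ be trivial and $n = 0$, and twisted bundles are ungraded.

\subsection{Eigenline}

For a twisted Hilbert bundle $E$, let $N(E)$ be the set of compact operators $M$ on its fibers such that $(M + M^*)/2$ has exactly one eigenvalue in $[1/2, \infty)$, this eigenvalue being simple and greater than $1/2$. This set is open. Let $p = p(M)$ be the projection onto the eigenline. The ranges of $p$ form a twisted line bundle $\ell$ on $N(E)$. For a compact operator $k$, we have
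\begin{equation} \label{eq:zero}
M = kpk^* \ \mbox{and} \ \tr(kp) = 1
\quad \Longleftrightarrow \quad
M = p \ \mbox{and} \ kp = p.
\end{equation}
Indeed, if $M = kpk^*$, then $M$ is positive of rank one with range $k\ell$. So $k\ell = \ell$, and $k$ acts on $\ell$ by $\tr(kp)$.

\begin{lem} \label{lem:finite}
Let $E$ be a twisted bundle of finite rank on a space $Y$ over $X$, and $k$ an endomorphism such that $1 - k$ is invertible outside a compact set. Put
$$
F_k(M) = (M - kpk^*, \ 1 - \tr(kp)) \in \End(E) \oplus \C
$$
for $M \in N(E)$. Then, for the inclusion $j : N(E) \to \End(E)$,
$$
j_*\big( \ell \cdot \lambda(\End(E) \oplus \C, F_k) \big) = [1 - k]\,\beta_{\End(E)}.
$$
\end{lem}

\begin{proof}
\textit{Step 1.}
Let $\nu \subset \End(E)$ be the Real bundle on $N(E)$ consisting of the operators that preserve $\ell$. Put $v = (1 - p)Mp$. Since $M + M^*$ commutes with $p$, we have $pM(1 - p) = -v^*$. Hence the section $s(M) = M - v - p$ of $\nu$ vanishes exactly where $M = p$. For a map $A : E \to E'$ to a twisted bundle of the same rank, invertible outside a compact set, define
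$$
\Psi(A) = \ell \cdot \lambda(\nu, s) \cdot \lambda(\Hom(\ell, E'), A|_\ell) \in K^\tau(N(E)).
$$

Let $E' = E$ and $A = 1 - k$. Then $\nu \oplus \Hom(\ell, E) = \End(E) \oplus \C$, and the section in $\Psi(A)$ becomes $F' = (M - v - p + (1 - p)Ap, \ \tr(Ap))$. Consider a zero of $tF_k + (1 - t)F'$ with $0 \le t \le 1$. The second component gives $pAp = 0$. With $u = Ap$, the first component then reads
$$
M - p - (1 - t)v + u + tu^* - tuu^* = 0.
$$
Its off-diagonal blocks give $tv + u = 0$ and $v = tu$. So $u = v = 0$ and $M = p$. Thus the zero set is independent of $t$ and compact, and $\ell \cdot \lambda(\End(E) \oplus \C, F_k) = \Psi(1 - k)$. It remains to prove, for all $A : E \to E'$, that
\begin{equation} \label{eq:universal}
j_*\Psi(A) = [A]\,\beta_{\End(E)}.
\end{equation}

\textit{Step 2.}
We may assume that the rank $r$ is constant, that $\lVert A \rVert \le 1$, and that $A$ is unitary outside a compact set. Let $\mathcal{G} = (U(r) \times U(r)) \rtimes \Z_2$, with $\Z_2$ acting by complex conjugation, and let $E = E' = \C^r$ be its two standard Real representations. Let $\mathbb{B} \subset \Hom(E, E')$ be the closed unit ball, and $\mathbb{U} \subset \mathbb{B}$ the set of unitary maps.

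It is enough to prove \eqref{eq:universal} for the tautological $A$ on $\mathbb{B} \setminus \mathbb{U}$, in the Real $\mathcal{G}$-equivariant $K$-theory $K_{\mathcal{G}}$. For the circle of scalars acts trivially on the spaces involved and with weight one on both sides. The equation is then one in the $K$-theory of $\mathcal{G}/U(1)$ twisted by the extension $\mathcal{G}$, and local frames of $E$ and $E'$ pull it back to the general case.

We have $\mathbb{U} = \mathcal{G}/\Delta$ for the diagonal subgroup $\Delta = U(r) \rtimes \Z_2$, which is a retract of $\mathcal{G}$ over $\Z_2$. So the restriction $K^*_{\mathcal{G}}(\mathbb{B}) = K^*_{\mathcal{G}}(\pt) \to K^*_{\mathcal{G}}(\mathbb{U}) = K^*_\Delta(\pt)$ is surjective in every degree. By exactness, $K_{\mathcal{G}}(\mathbb{B} \setminus \mathbb{U}) \to K_{\mathcal{G}}(\{0\})$ is injective. The latter group embeds into the representation ring of the maximal torus. By (K2), it therefore suffices to check \eqref{eq:universal} for $A = 0$ and for this torus.

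\textit{Step 3.}
Let $x_i$ and $y_i$ be the weights of $E$ and $E'$, and write $j_*\Psi(0) = \chi\,\beta_{\End(E)}$. We restrict this equation to the diagonal matrices. They meet $N(E)$ in $r$ convex pieces. On the $i$th piece, $\ell$ has weight $x_i$, the section $s$ is a translation within the diagonal matrices, and $\End(E)/\nu$ has the weights $x_m/x_i$ with $m \neq i$. Comparing Euler classes, we obtain
$$
\chi = \sum_i x_i \frac{\prod_m (1 - y_m/x_i)}{\prod_{m \neq i}(1 - x_m/x_i)}
= \sum_i \frac{\prod_m (x_i - y_m)}{\prod_{m \neq i}(x_i - x_m)}.
$$
This is the sum of the finite residues of $\prod_m (z - y_m)/(z - x_m)$. Expanding at infinity, we find $\chi = \sum x_m - \sum y_m = [E] - [E']$, as required.
\end{proof}

\subsection{The transfer theorem}

\begin{thm} \label{thm:transfer}
Let $Y$ be a space over $X$ and $a \in K^\tau(Y \times \R)$. There are a Real representation $V$, an open set $U \subset Y \times \R \times V$, a twisted line bundle $\ell$ on $U$, and a map $F : U \to V \oplus \C$ with compact zero set, such that
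$$
a\beta_V = j_*\big( \ell \cdot \lambda(V \oplus \C, F) \big).
$$
\end{thm}

\begin{proof}
Call $a$ a \textit{transfer} if it has such an expression. Transfers are preserved by extension by zero in $Y$. They are also closed under sums: we pass to a common $V$, make the open sets relatively compact, and translate them apart along $\R$. We shall prove the following claim.

\medskip
\textit{Let $S \subset X$ be a compact set with a good compact neighborhood. For every $Y$ and $a$, there is a transfer $a'$ which agrees with $a$ over $S$.}
\medskip

The claim implies the theorem. Indeed, $X$ is a finite union of such sets $S_1, \ldots, S_m$. By exactness, $a$ minus a transfer comes from the part of $Y$ lying over $X \setminus S_1$. We apply the claim to this part and to $S_2$, and so on. After $m$ steps, the remainder comes from the empty set.

To prove the claim, identify $\R$ with $(0, 1)$ and write $a = [1 - k]$ with $k = sw$ as in (K4). We make two small perturbations of $w$. First, by Lemma \ref{lem:good} (a) and a cut-off function, we arrange that the range of $w$ lies in a finite rank subbundle $E_0 \subset \E$ over a neighborhood of $S$. Second, we replace $w$ by $f(ww^*)w$, where $0 \le f \le 1$ vanishes near $0$ and equals $1$ outside a small interval. This keeps the first property. In addition, near each orbit, the range of the new $w$ lies in a finite rank spectral subbundle of the old $ww^*$.

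Let $D \subset Y$ be a compact neighborhood of the support of $w$. We get a finite open cover $\{D_i\}_{i \ge 0}$ of $D$, and finite rank subbundles $E_i \subset \E$ on $\overline{D_i}$ containing the range of $w$, such that only $D_0$ has points over $S$. Let $P_i$ be the projection onto $E_i$, and $\{f_i^2\}$ a subordinate partition of unity with $f_i \ge 0$. The bundles $\End(E_i)$ are Real, so there are isometric embeddings $\iota_i : \End(E_i) \to \overline{D_i} \times V_i$ with $V_i$ a Real representation. Put $V = \bigoplus V_i$. For $v \in V$ and a compact operator $M$ on a fiber of $\E$, define
$$
\alpha(v) = \sum_i f_i\, \iota_i^*(v_i), \qquad
\alpha'(M) = \big( f_i\, \iota_i(P_i M P_i) \big)_i.
$$
Then $\alpha\alpha'(kMk^*) = kMk^*$ for all $M$.

Let $U$ be the set of $(y, s, v)$ with $y$ in the interior of $D$ and $\alpha(v) \in N(\E)$. It carries $\ell$ and $p = p(\alpha(v))$. Put
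$$
F = \big( v - \alpha'(kpk^*), \ 1 - \tr(kp) \big).
$$
At a zero of $F$ we have $\alpha(v) = kpk^*$. By \eqref{eq:zero}, the zeros are exactly the points $(y, s, \alpha'(p))$, where $p$ is a rank one projection with $k(y, s)p = p$. They form a compact set, because $1 - k$ is invertible outside a compact set and the range of $p$ lies in $E_i$. So $(V, U, \ell, F)$ defines a transfer $a'$.

Over $S$ we have $f_0 = 1$. There $V = \End(E_0) \oplus V'$ for a Real bundle $V'$, and $\alpha$ is the first projection. Hence $U = N(E_0) \times V'$ and $F = F_{k_0} \times \mathrm{id}_{V'}$ with $k_0 = k|_{E_0}$. By Lemma \ref{lem:finite}, $a'$ restricts to $[1 - k_0]$. This equals $[1 - k]$, since the range of $k$ lies in $E_0$.
\end{proof}

\subsection{General twist and degree}
\label{subsec:general}

\begin{thm} \label{thm:support}
Let $\sigma$ be arbitrary, $Y$ a space over $X$, and $a \in K^\sigma(Y)$. There is a Real representation $W$ such that $a\beta_W$ comes from a good open subset of $Y \times W$.
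\end{thm}

\begin{proof}
Let $\R_c$ be the real line with the action $c$. For a suitable $R = \R_c \oplus \R^m$, (K2) and the periodicity give an isomorphism $\Theta : K^{\tau'}(Z) \to K^\sigma(Z \times R)$, with $\tau'$ ungraded and of degree $0$. It commutes with $j_*$ and with Thom classes. Put $W_0 = (R \otimes \C) \oplus \C$. Then $Y \times W_0 = Z \times R$ for $Z = Y \times iR \times i\R \times \R$, so that $a\beta_{W_0} = \Theta(a')$ for some $a'$. By Theorem \ref{thm:transfer}, $a'\beta_V$ comes from an open set $U$ carrying a $\tau'$-twisted line bundle. Hence $a\beta_{W_0 \oplus V}$ comes from $U \times R$, which is good.
\end{proof}

\section{Compression to the complex line}
\label{sec:compression}

The representation constructed above depends on the class and may be very large. In this section $G$ is finite, and we replace the representation by $\C$.

\subsection{The obstruction}

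Let $Y = Y_1 \setminus Y_0$ for a pair of compact $G$-polyhedra over $X$. We use $G$-spaces and genuine $G$-spectra parametrized by $Y_1$ \cite{MS}. Pointed spaces are taken to be ex-fibrations, and all constructions are fiberwise. For such an object $T$, we write $T^H$ for the $H$-fixed points of its fiber at a point fixed by $H$. We write $\Gamma(T)$ for the space of sections which are trivial on $Y_0$. A map which is a weak equivalence on all $T^H$ induces one on $\Gamma(T)$.

By (K2), the bundle of Fredholm operators is the zeroth space of a genuine spectrum $\bK$, with $\Sigma^W\bK \simeq \bK$ given by $\beta_W$. Let $\bk \to \bK$ be its connective cover. Thus the spectra $\bk^H$ are connective, every map from a suspension spectrum to $\bK$ lifts to $\bk$, and
$$
K^\sigma(Y) = \pi_0\Gamma(\Omega^\infty\bK) = \pi_0\Gamma(\Omega^\infty\bk).
$$

Realize $K(\Q, 3)$ as a topological $\Q$-vector space, on which $G$ acts by the sign $\phi$. Since $G$ is finite, this space represents $H^3_G(\,\cdot\,; \Q_\phi)$. Let $B \to Y_1$ be the pull-back of the path fibration by a map representing the rational class of $\tau$. A $G$-CW complex over $Y_1$ lifts to $B$ if and only if $\tau$ vanishes rationally on it. Put $G_0 = \mathrm{Ker}\,\phi$. A subgroup $H \subset G_0$ acts trivially on the fibers over its fixed points, and $B^H \simeq K(\Q, 2)$. For all other $H$, the space $B^H$ is a point.

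Let $\tilde{B}$ be the unreduced suspension of $B$, a quotient of $B \times [0, 1]$. We take the end $0$ as its base point, and denote the end $1$ by $e : S^0 \to \tilde{B}$. Put
$$
Z = \Omega^\infty\Sigma^{i\R}\bk, \qquad T = Z \wedge \tilde{B}.
$$
A class $a \in K^\sigma(Y)$ is an element of $\pi_0\Gamma(\Omega^{i\R}Z)$. Its image under $1 \wedge e : Z \to T$ is the \textit{obstruction}
$$
o(a) \in \pi_0\Gamma(\Omega^{i\R}T).
$$

\begin{lem} \label{lem:criterion}
If $o(a)$ is trivial, then $a\beta_\C$ comes from a good open subset of $Y \times \C$.
\end{lem}

\begin{proof}
A null-homotopy is a section $h$ of $T$ over $Y \times i\R \times [0, 1]$. Project it to the cone $Z \wedge [0, 1]$. As the cone is contractible, the result is homotopic, relative to the ends, to the obvious null-homotopy of $a$. Hence the further projection $\bar{h}$ to $Z \wedge S^1$ is the suspension of $a$, for the appropriate identification $(0, 1) \cong \R$. Under $Z \wedge S^1 \to \Omega^\infty\Sigma^{\C}\bK$, it represents $a\beta_\C$.

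The section $\bar{h}$ is trivial outside the open set $U \subset Y \times \C$ on which $h$ takes values in $(Z \setminus *) \times B \times (0, 1)$. Contracting a neighborhood of the base section, we may assume that the support of $\bar{h}$ lies in the interior of a compact polyhedron $D \subset U$. Now $B$ has a section over $D$, so the non-equivariant class of $\tau$ in $H^3(D; \Z)$ has finite order. By Serre's theorem \cite[Th\'eor\`eme 1.6]{Gr}, such a class on a finite complex is realized by a twisted bundle of finite positive rank. Its direct image under the finite covering $D \to D//G$ shows that $D$ is good.
\end{proof}

\subsection{The linear part}

\begin{lem} \label{lem:linear}
Let $\phi$ be trivial. For every $a \in K^\sigma(Y)$, we have $2a \wedge e = 0$ in $\pi_0\Gamma(\Omega^\infty(\bk \wedge \tilde{B}))$.
\end{lem}

\begin{proof}
Suppose first that $c$ is trivial. By the periodicity, $K^\sigma(Y) = K^\tau(Y \times \R^d)$ with $d = 1$ or $2$. Take $(V, U, \ell, F)$ as in Theorem \ref{thm:transfer}, and replace $U \to Y_1$ by a fibration $P \to Y_1$. The Pontryagin-Thom construction for $F$ gives a compactly supported section of $S^{V \oplus \C} \wedge P_+$ over $Y \times \R^d \times V$, and so an element of $\pi_0\Gamma(\Omega^\infty\Sigma^\infty\Sigma^{2-d}P_+)$. The theorem says that the map $\Sigma^\infty\Sigma^{2-d}P_+ \to \bK$ defined by $\ell$ takes this element to $a$. Since $d \le 2$, this map lifts to $\bk$. The twist is trivial on $P$, so there is a map $P \to B$ over $Y_1$. It provides a null-homotopy of $1 \wedge e : P_+ \to P_+ \wedge \tilde{B}$. Hence $a \wedge e = 0$.

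Now let $c$ be non-trivial, with kernel $G_1$, and let $\theta = [G/G_1]$ in the Burnside ring. The element $\theta a \wedge e$ is the transfer of the restriction of $a \wedge e$ to $G_1$. So it vanishes by the first case. The class $(2 - \theta)a$ restricts to zero on $G_1$. By the cofibration $(G/G_1)_+ \to S^0 \to S^{\R_c}$, it lies in the image of $\Sigma^{-\R_c}\bK \to \bK$. By (K2), the source is the spectrum of an ungraded twist with the same rational class. The first case and the naturality of connective covers give $(2 - \theta)a \wedge e = 0$.
\end{proof}

\subsection{The weight argument}

\begin{lem} \label{lem:weight}
The obstruction $o(a)$ is trivial for every $a \in K^\sigma(Y)$.
\end{lem}

\begin{proof}
\textit{Step 1.}
If $H \not\subset G_0$, then $T^H$ is contractible. If $H \subset G_0$, then $Z^H = \Omega^\infty\Sigma\bk^H$ is a connected infinite loop space, and
$$
T^H \simeq Z^H \wedge \Sigma K(\Q, 2).
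$$
This is a simply connected suspension whose reduced integral homology is the rational vector space $\tilde{H}_*(Z^H; \Q) \otimes \tilde{H}_*(\tilde{B}^H)$.

An element $\theta$ of the Burnside ring acts on $\bk$, and so gives a self-map $\mu_\theta$ of $T$ with $\mu_\theta\, o(a) = o(\theta a)$. Suppose that $\theta$ restricts to a non-zero integer on $G_0$. Then it induces a rational equivalence of $Z^H$ for $H \subset G_0$, and hence $\mu_\theta$ is a weak equivalence on every $T^H$. Therefore it suffices to prove that $o(\theta a)$ is trivial for one such $\theta$.

\textit{Step 2.}
Let $\phi$ be trivial. Then $o$ is a homomorphism from $K^\sigma(Y) = \pi_1\Gamma(Z)$ to $\pi_1\Gamma(T)$. So $x = o(a)$ and $\mu = \mu_2$ satisfy
\begin{equation} \label{eq:weight}
\mu(x) = x^2.
\end{equation}
Let $\kappa : T \to \Omega^\infty(\Sigma\bk \wedge \tilde{B})$ be the natural map, and $L$ its homotopy fiber. By naturality, $\mu$ lifts to $L$. By Lemma \ref{lem:linear}, after doubling $a$, we may assume that $x$ comes from $\pi_1\Gamma(L)$.

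We compute $\mu$ on $\pi_*L^H$, using two classical facts \cite{FHTh}. First, $H_*(Z^H; \Q)$ is the free graded commutative algebra on $\pi_*(Z^H) \otimes \Q$. So $\mu$ acts on its $j$th symmetric power by $2^j$. Second, the Hurewicz map of the rational suspension $T^H$ is surjective, and its kernel is spanned by Whitehead products. Since $H$ acts trivially on the fiber of $\tilde{B}$, the map induced by $\kappa$ is the composite
$$
\pi_*T^H \longrightarrow \tilde{H}_*(Z^H; \Q) \otimes \tilde{H}_*(\tilde{B}^H)
\longrightarrow \pi_*(Z^H) \otimes \tilde{H}_*(\tilde{B}^H)
$$
of the Hurewicz map and the projection to the indecomposables. It is surjective, so $\pi_*L^H$ is its kernel. This kernel is built from Whitehead products and from symmetric powers with $j \ge 2$. Hence, in each degree, $\mu$ has only finitely many eigenvalues on it, all of the form $2^j$ with $j \ge 2$. Consequently there is a polynomial $q(t) = \sum q_m t^m \in \Z[t]$ with $q(2) \neq 0$, such that $q(\mu)$ annihilates $\pi_i L^H$ for all $i \le \dim Y_1 + 1$, all $H$ and all fibers.

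Suppose that $x$ comes from a loop $z$ of sections of $L$ which are trivial on $Y_0$ and on the $(i-1)$-skeleton. The restriction of $z$ to each orbit of $i$-cells is an element of some $\pi_{i+1}L^H$. These elements vanish for the loop $\prod_m (\mu^m z)^{q_m}$, which can therefore be deformed to be trivial on the $i$-skeleton. By \eqref{eq:weight}, its image in $\pi_1\Gamma(T)$ is $x^{q(2)}$, and this power again satisfies \eqref{eq:weight}. By induction on $i$, some non-zero power $x^N = o(Na)$ is trivial. Step 1 now shows that $o(a)$ is trivial.

\textit{Step 3.}
Let $\phi$ be non-trivial, and $\theta = [G/G_0]$. Regard $\theta a$ as a section of $Z$ over $Y \times i\R$. Its restriction to $Y \times 0$ is null-homotopic, because the composite $(G/G_0)_+ \to S^0 \to S^{i\R}$ is. So $\theta a$ is the extension by zero of a section over
$$
Y \times (i\R \setminus 0) = G \times_{G_0} (Y \times (0, \infty)).
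$$
This section is a class for the group $G_0$, and its obstruction is trivial by Step 2. Hence $o(\theta a)$ is trivial. Since $\theta$ restricts to $2$ on $G_0$, Step 1 completes the proof.
\end{proof}

\begin{thm} \label{thm:compression}
Let $G$ be finite, and $Y$ an open subset of a compact $G$-polyhedron over $X$. For every $\sigma$ and every $a \in K^\sigma(Y)$, the class $a\beta_\C$ comes from a good open subset of $Y \times \C$.
\end{thm}

\begin{proof}
After a subdivision, $a$ comes from the complement $Y_1 \setminus Y_0 \subset Y$ of a subcomplex. Apply Lemma \ref{lem:weight} and Lemma \ref{lem:criterion}.
\end{proof}

\section{Finite rank formulations of Freed-Moore $K$-theory}
\label{sec:main}

We now combine the preceding results, first for triples and then for Fredholm families.

\subsection{Karoubi formulation}

\begin{thm} \label{thm:main}
Let a compact Lie group $G$ act on a compact Hausdorff space $X$, and let $\phi$, $(\tau, c)$ and $n$ be arbitrary.
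\begin{itemize}
\item[(a)]
The homomorphism $\jmath : \K^\sigma(X)_{\st} \to K^\sigma(X)$ is bijective.

\item[(b)]
If $G$ is finite and $X$ is a compact $G$-polyhedron, then the homomorphism $\jmath : \K^\sigma(X; \C)_{\fin} \to K^\sigma(X)$ is surjective, and its kernel is the kernel of
$$
\beta_\C : \ \K^\sigma(X; \C)_{\fin} \longrightarrow \K^\sigma(X; \C^2)_{\fin}.
$$
\end{itemize}
\end{thm}

\begin{proof}
The surjectivity follows from Lemma \ref{lem:good} (b), together with Theorem \ref{thm:support} for (a) and Theorem \ref{thm:compression} for (b).

To find the kernels, let $V$ contain $\C$ as a summand. By (R3), every element of $\K^\sigma(X)_{\st}$ comes from $\K^\sigma(X; V)_{\fin}$ for such a $V$. Every element of the latter group is represented by a single triple on a good set. Indeed, negatives are represented by Lemma \ref{lem:good}. For sums, we shrink the domains, translate them apart along $\R \subset \C$, and take the disjoint union.

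So let $\xi$ be a triple on a good open set $U \subset V$, with $j_*[\xi] = 0$ in $K^\sigma(V)$. Consider the open subset
$$
C = U \times \{0\} \ \cup \ V \times (0, 1) \ \subset \ V \times [0, 1].
$$
The boundary map of the pair $(C, U \times \{0\})$ is $j_*$, up to suspension and sign. Hence some $z \in K^\sigma(C)$ restricts to $[\xi]$. By Theorem \ref{thm:support} and Lemma \ref{lem:good} (b), there are a Real representation $W$ and a triple $\zeta$ on an open subset of $C \times W$ with $j_*[\zeta] = z\beta_W$. In the case (b), Theorem \ref{thm:compression} lets us take $W = \C$.

The domain of $\zeta$ is open in $(V \oplus W) \times [0, 1]$ and misses the end $1$. So $\zeta_0 = 0$ by (R2). On the other hand, $\zeta_0$ is a triple on an open subset of the good set $U \times W$, with class $[\xi]\beta_W$ there. By Lemma \ref{lem:good} (c), we conclude that $\xi\beta_W = \zeta_0 = 0$ in $\K^\sigma(X; V \oplus W)_{\fin}$. This proves both (a) and (b).
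\end{proof}

\begin{rem}
Under the hypotheses of \cite[Theorem 4.20]{G2}, the space $X$ is itself good, thanks to the twisted regular representation. By Lemma \ref{lem:good}, triples on $X$ then suffice and no stabilization is needed. So in that case $\K^\sigma(X)_{\st}$ is Gomi's finite rank group.
\end{rem}

\subsection{Fredholm formulation}

A \textit{cycle} on an open set $U \subset V$ is a $\sigma$-bundle $E$ of finite rank on $U$, with an odd admissible endomorphism $A$ which is invertible outside a compact set. Let $K^\sigma(X)_{\st}$ be the group generated by cycles, subject to (R1), (R2) and (R3). In (R3) we now use the graded tensor product with $\beta_W$. The homomorphism $\imath$ to $K^\sigma(X)$ is defined in the same way as $\jmath$.

\begin{thm} \label{thm:fredholm}
Under the assumptions of Theorem \ref{thm:main} (a), the homomorphism $\imath : K^\sigma(X)_{\st} \to K^\sigma(X)$ is bijective.
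\end{thm}

\begin{proof}
Let $\mathsf{x}, \mathsf{y}, \mathsf{z}$ be the Pauli matrices. To a triple $\xi = (E, \eta_0, \eta_1)$ on $U$, we associate a cycle $D\xi$ on $U \times \{ s + it \in \C : \lvert s \rvert < 1 \}$. Its bundle is $E \otimes \C^2$, with the grading $1 \otimes \mathsf{z}$ and the Clifford generators $\gamma_i \otimes \mathsf{x}$. An element $g$ acts by $\rho(g) \otimes 1$ if $c(g) = 1$, and by $\rho(g) \otimes \mathsf{x}$ otherwise. Its operator is
$$
H_s \otimes \mathsf{x} + t \otimes \mathsf{y}, \qquad
H_s = -\tfrac{1+s}{2}\eta_0 - \tfrac{1-s}{2}\eta_1.
$$
This construction respects (R1) and (R2), and makes sense in infinite rank too.

Let $\zeta = (E, A)$ be a Fredholm family of any rank, normalized as in (K3), and put $\vartheta\zeta = (E, \vartheta(A), \epsilon)$. For this triple,
$$
H_s = \big( \tfrac{1+s}{2}\cos\pi A - \tfrac{1-s}{2} \big)\epsilon + \tfrac{1+s}{2}\sin\pi A.
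$$
Each operator on the linear path from $H_s$ to $s\epsilon + A$ has the form $f(A)\epsilon + g(A)$, with $f$ even and $g$ odd. Its square is $f(A)^2 + g(A)^2$. Here $f(0) = s$, while $g > 0$ on $(0, 1]$ except for $H_s$ itself at the point $1$, where $f = -1$. So the path is a homotopy of Fredholm families with constant support. At its end we conjugate by $\frac{1+\epsilon}{2} \otimes 1 + \frac{1-\epsilon}{2} \otimes \mathsf{x}$. We obtain the operator $A \otimes 1 + \epsilon \otimes (s\mathsf{x} + t\mathsf{y})$, with the structure $\epsilon \otimes \mathsf{z}$, $\gamma_i \otimes 1$ and $\rho \otimes 1$. This is $\zeta\beta_\C$. Thus $D\vartheta\zeta$ is homotopic to $\zeta\beta_\C$.

In infinite rank, this and (K3) show that $[D\xi] = [\xi]\beta_\C$ for every triple $\xi$. In finite rank, it shows that $D\vartheta\zeta = \zeta$ in $K^\sigma(X)_{\st}$. By Lemma \ref{lem:good} (c), it follows that two cycles on open subsets of a good set, with the same class there, are equal in $K^\sigma(X)_{\st}$. In particular $D(\xi\beta_W) = (D\xi)\beta_W$. So $D$ induces a surjection $\K^\sigma(X)_{\st} \to K^\sigma(X)_{\st}$ with $\imath \circ D = \jmath$. Since $\jmath$ is bijective, so is $\imath$.
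\end{proof}

\section{Counterexamples}
\label{sec:examples}

This section shows that Theorem \ref{thm:main} is sharp in three respects. Throughout, $\phi$ and $c$ are trivial.

\subsection{Necessity of stabilization}

\begin{prop} \label{prop:zero}
For the trivial group, there are a compact $4$-dimensional polyhedron $X$ and a twist $\tau$ such that $\jmath : \K^{\tau + 1}(X; 0)_{\fin} \to K^{\tau + 1}(X)$ is not surjective.
\end{prop}

\begin{proof}
Let $X$ be a polyhedral model of the mapping torus of a self-equivalence of $F = S^3 \vee S^3$ which acts on a basis of $H^3(F; \Z)$ by $s_1 \mapsto s_1$ and $s_2 \mapsto s_1 + s_2$. Let $\tau \in H^3(X; \Z)$ restrict to $s_1$, and let $\alpha$ generate $H^1(X; \Z)$. By the Wang sequence, $\alpha \cup \tau = 0$. So $\alpha$ survives in the Atiyah-Hirzebruch spectral sequence \cite{AS}, and is the leading term of a class $a \in K^{\tau + 1}(X)$.

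Suppose that $a$ is in the image of $\jmath$. Then some multiple $m\alpha \neq 0$ comes from $H^1_c(U; \Z)$ for a good open set $U$. It is represented by a map $f : X \to \R/\Z$ which vanishes outside a compact subset of $U$. On the infinite cyclic covering $\tilde{X}$, which is properly homotopy equivalent to $F \times \R$, this map lifts to a proper map $\tilde{f} : \tilde{X} \to \R$. The pull-back $\omega$ of a generator of $H^1_c(\R; \Z)$ is a generator of $H^1_c(\tilde{X}; \Z)$. Thus $\omega \cup \tau = \pm s_1$ in $H^4_c(\tilde{X}; \Z) = H^3(F; \Z)$. But $\omega$ is supported in $\tilde{f}^{-1}(0, 1)$, which lies over $U$, where $\tau$ vanishes rationally. This is a contradiction.
\end{proof}

\subsection{Necessity of non-trivial representation}

The next two examples use the following observation. Let $S = U(1)$ act trivially on $[0, 1] \times \C^N$. A triple on an open subset has a class in the representation ring $R(S) = \Z[z^{\pm 1}]$, which can be computed at either end. A partition of its domain into open sets decomposes this class. For $x = \sum n_i z^i$, put $m_k(x) = \sum n_i i^k$. For a bundle $E$, the number $m_k(E)$ is locally constant.

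\begin{prop} \label{prop:SU3}
There are a compact $SU(3)$-space $X$ and a twist $\tau$ such that $\jmath : \K^\tau(X; \C^N)_{\fin} \to K^\tau(X)$ is not surjective for any trivial representation $\C^N$.
\end{prop}

\begin{proof}
Let $u : S \to G = SU(3)$ have the weights $(1, 1, -2)$, and let $X$ be the unreduced suspension of $G/u(S)$. Let $\tau$ be trivial on the two cones, glued by the character $z$. For the standard character $\chi$ of $G$, we have
$$
u^*(\chi\bar{\chi} - 9) = 2(z^3 - 2 + z^{-3}) = z \cdot u^*(2\chi^2 - 6\bar{\chi}).
$$
By the Mayer-Vietoris sequence, there is therefore a class in $K^\tau(X)$ whose pull-back along $[0, 1]//S \to X//G$ is non-zero.

Now pull back any triple on an open subset of $X \times \C^N$. Representations of $SU(3)$ have trivial determinant. Hence $m_1(E) = 0$ over one end of $[0, 1]$, and $m_1(E) = \mathrm{rank}\,E$ over the other. The part of the triple with $m_1(E) \neq 0$ is empty over the first end, and the part with $m_1(E) = 0$ has rank zero over the second. So both parts have class zero in $R(S)$.
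\end{proof}

\subsection{Local quotient groupoid}

Definitions \ref{dfn:fin} and \ref{dfn:st} make sense for any local quotient groupoid $\X$ with compact orbit space, with $V$ running over its Real bundles.

\begin{prop} \label{prop:groupoid}
There is a local quotient groupoid $\X$, whose orbit space is a circle, such that $\jmath : \K^0(\X)_{\st} \to K^0(\X)$ is not surjective for the trivial twist.
\end{prop}

\begin{proof}
Let $u, v : S \to H = SU(5)$ have the weights $(1, 1, -2, 1, -1)$ and $(1, 1, -2, 0, 0)$. Take the wedge of the open cones on $H/u(S)$ and $H/v(S)$, joined at their vertices, and form its quotient groupoid by $H$. Each punctured cone gives an open subgroupoid equivalent to $(0, 1)//S$. We glue these two by $t \mapsto 1 - t$ to obtain $\X$. There is a map $[0, 1]//S \to \X$ whose ends are given by $u$ and $v$.

The invariant polynomials of degrees $2$ and $3$ for $SU(5)$ are multiples of the power sums. Hence every $x \in R(H)$ has a number $I(x)$ such that
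$$
m_2(u^*x) = 8I(x), \qquad m_2(v^*x) = 6I(x), \qquad m_3(u^*x) = m_3(v^*x).
$$
For an actual representation, $I \ge 0$, with equality only for trivial ones. The fiber at the vertex of a vector bundle on $\X$ has $8I = 6I$. So the bundle comes from the circle, and is trivial.

By the exact sequence of the pair formed by $\X$ and the vertex, an element $x \in R(H)$ extends to $K^0(\X)$ whenever $u^*x = v^*x$. This holds for $x = \chi - \bar{\chi}$, where $\chi$ is the standard character, and here $m_3(u^*x) = -12$.

Consider now a triple on an open subset of $\X \times \C^N$. Over the vertex, its part with $I(E) = I$ has a class $x_I \in R(H)$, and only finitely many $x_I$ are non-zero. Over $[0, 1]//S$, its part with $m_2(E) = 8I$ has the class $u^*x_I$ at one end and $v^*x_{4I/3}$ at the other. Therefore
$$
m_3(u^*x_I) = m_3(v^*x_{4I/3}) = m_3(u^*x_{4I/3}).
$$
By iteration, $m_3(u^*x_I) = 0$ for $I > 0$. The same holds for $I = 0$, since $x_0$ is a multiple of the trivial representation. So $m_3 \circ u^*$ vanishes on the image of $\jmath$, and no extension of $\chi - \bar{\chi}$ lies in this image.
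\end{proof}

\end{document}
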